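\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\D}{\mathscr D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of Wielandt's conjecture\\ on the Sylow $\pi$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be the disjoint union of two sets of primes $\sigma$ and $\tau$, and
let a finite group $G$ have a $\pi$-Hall subgroup of the form
$H_\sigma\times H_\tau$. In 1959 Wielandt asked whether the Sylow $\sigma$- and
$\tau$-theorems for $G$ imply the Sylow $\pi$-theorem. Guo, Revin and Vdovin
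deduced a positive answer from the classification of the groups in which the
Sylow $\pi$-theorem holds. We give a short proof that avoids this
classification and works instead with centralizers of $\sigma$-subgroups.
\end{abstract}

\section*{Introduction}

Groups are finite unless they are called algebraic. The letters $\pi$, $\sigma$,
$\tau$ stand for sets of primes, and $\pi'$ is the set of primes outside $\pi$.

A {\em $\pi$-Hall subgroup} of $G$ is a $\pi$-subgroup whose index is a
$\pi'$-number. Following P.~Hall \cite{Hall}, we write $G\in\D_\pi$ if $G$ has
such a subgroup and it contains a conjugate of each $\pi$-subgroup of $G$. In
Wielandt's terminology, {\em the Sylow $\pi$-theorem holds} for $G$. When $\pi$
consists of one prime, every group has this property. For larger sets Wielandt
found two sufficient conditions.

\begin{Theo}[\cite{Wie1}]\label{W1}
Every group with a nilpotent $\pi$-Hall subgroup belongs to $\D_\pi$.
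\end{Theo}

\begin{Theo}[\cite{Wie2}]\label{W2}
Let $\sigma\cap\tau=\varnothing$. If $G\in\D_\tau$ and some
$(\sigma\cup\tau)$-Hall subgroup of $G$ is the direct product of a nilpotent
$\sigma$-group and a $\tau$-group, then $G\in\D_{\sigma\cup\tau}$.
\end{Theo}

The question whether nilpotency can be weakened to $G\in\D_\sigma$ in
Theorem~\ref{W2}, raised in \cite{Wie2}, became known as Wielandt's conjecture.
It was studied by Shemetkov (see the references in \cite{GRV}) and settled by
Guo, Revin and Vdovin \cite{GRV} in the following form.

\begin{Theo}[Main Theorem]\label{main}
Let $\pi=\sigma\cup\tau$ with $\sigma\cap\tau=\varnothing$. Let $G$ have a
$\pi$-Hall subgroup $H=H_\sigma\times H_\tau$, with $H_\sigma$ a $\sigma$-group
and $H_\tau$ a $\tau$-group. Then
$$G\in\D_\pi\iff G\in\D_\sigma\cap\D_\tau.$$
\end{Theo}

The proof in \cite{GRV} passes to a simple group by means of the theorem that
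$\D_\pi$ is closed under normal subgroups and extensions \cite{RV}. It then
applies the arithmetic description of the simple $\D_\pi$-groups \cite{Rev} and
results on Hall subgroups, of odd and of even order, in each family of simple
groups. All of these depend on the classification of finite simple groups.

Here we prove Theorem~\ref{main} without the theorems of \cite{RV,Rev} and
without any information on Hall subgroups of even order in simple groups. Taking
$2\notin\tau$, we show that $C_G(A)\in\D_\tau$ for every $\sigma$-subgroup $A$,
and that every $\pi$-subgroup is the direct product of a $\sigma$-group $A$ and
a $\tau$-group $B$. It then suffices to conjugate $A$ into $H_\sigma$ and, inside
$C_G(A)$, to conjugate $B$ into $H_\tau$.

The proof is not free of the classification of finite simple groups, which
enters once in each of two cases. For $2\in\pi$ we need an observation on
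centralizers of Sylow $2$-subgroups, proved below as Lemma~\ref{cent}. For
$2\notin\pi$ we need Gross's theorem of 1987 that Hall subgroups of the same odd
order are conjugate. That theorem rests on Gross's study of odd order Hall
subgroups of simple groups, which \cite{GRV} also uses. It gives conjugacy only:
a group with a $\tau$-Hall subgroup of odd order need not belong to $\D_\tau$.

The method of applying Sylow's theorem inside normalizers and centralizers goes
back to Wielandt \cite{Wie1,Wie2}. Our assertion about $C_G(A)$ is a special case
of the theorem of Manzaeva, Revin and Vdovin \cite{MRV} that $\D_\tau$ passes to
overgroups of $\tau$-Hall subgroups. The splitting of $\pi$-subgroups is related
to the normal complement criterion of Arad and Chillag \cite{AC}. Neither result
is used here.

\section{Notation and preliminary results}

Let $U$ be subnormal in $G$ and let $V\trianglelefteq U$. The {\em projection}
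of a subgroup $H\leq G$ to $U/V$ is $(H\cap U)V/V$. A comparison of orders shows
that a $\pi$-Hall subgroup projects to a $\pi$-Hall subgroup. Clearly, subgroups
that centralize each other have projections that centralize each other.

We use the solvability of groups of odd order \cite{FT}, the existence part of
the Schur--Zassenhaus theorem, and Burnside's theorem that a Sylow $p$-subgroup
which is central in its normalizer has a normal complement. We also quote two
results on Hall subgroups. The first is elementary.

\begin{Lemma}[{\cite[Theorem D5]{Hall}}]\label{hall}
Let $M\trianglelefteq X$. If $M$ has a nilpotent $\tau$-Hall subgroup, and $X/M$
belongs to $\D_\tau$ and has a solvable $\tau$-Hall subgroup, then $X\in\D_\tau$.
\end{Lemma}

\begin{Lemma}[{\cite[Theorem A]{Gross}}]\label{gross}
If $2\notin\tau$, then any two $\tau$-Hall subgroups of a group are conjugate.
\end{Lemma}

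The next lemma is a small part of the description of centralizers of Sylow
$2$-subgroups by Kondrat'ev and Mazurov \cite{KM}. We include a direct proof. The
torus argument in it is of a kind familiar from the Sylow theory of finite
reductive groups.

\begin{Lemma}\label{cent}
Let $R$ be a Sylow $2$-subgroup of a simple group $L$. Then every subgroup $T$
of odd order in $C_L(R)$ is abelian.
\end{Lemma}

\begin{proof}
We may take $L$ nonabelian. Note that each element of $T$ lies in an $L$-class
of odd size.

\smallskip
C a s e~~1: $L=\Alt_n$, $n\geq5$. An element of odd prime order $p$ with $k$
nontrivial cycles has $\binom n{pk}\frac{(pk)!}{p^k\,k!}$ conjugates in $\Sym_n$.
This number is divisible by $4$ if $pk>3$, and the $3$-cycles form a single
$L$-class of size $2\binom n3$. So all these elements lie in $L$-classes of even
size, and $T=1$.

\smallskip
C a s e~~2: $L$ is sporadic or the Tits group. The centralizer orders in
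\cite{Atlas} show that elements of odd prime order lie in classes of even size.
Again $T=1$.

\smallskip
C a s e~~3: $L$ is of Lie type in characteristic $2$, or $L={}^2G_2(q)$. In
these groups $C_L(R)\leq R$ (see \cite{GLS}), so $T=1$.

\smallskip
C a s e~~4: $L=\bG^F/Z(\bG^F)$, where $\bG$ is a simply connected simple
algebraic group and $F$ is a Frobenius map over $\mathbb F_q$, with $q$ odd.
Choose $\varepsilon=\pm1$ with $q\equiv\varepsilon\pmod4$. Let $\bT$ be a
maximally split torus if $\varepsilon=1$, and its twist by the longest element
$w_0$ of the Weyl group if $\varepsilon=-1$. Since $-w_0$ is a symmetry of the
Dynkin diagram, in both cases $F$ acts on the cocharacters of $\bT$ as
$\varepsilon q\theta$ for some diagram symmetry $\theta$. Let $i$ be a primitive
fourth root of unity. The elements $\lambda(i)$, where $\lambda$ is a cocharacter
fixed by $\theta$, form a $2$-subgroup $E$ of $\bT^F$.

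No root $\alpha$ is trivial on $E$. Indeed, let $\lambda$ be the sum of the
$\theta$-orbit of $\alpha^\vee$. Then $\langle\alpha,\lambda\rangle=2$ if this
orbit has length $1$ or $3$, the orbits of length $3$ in $D_4$ being orthogonal
triples. If it has length $2$, then all roots have the same length and
$\theta\alpha\neq\pm\alpha$, so $\langle\alpha,\lambda\rangle\in\{1,2,3\}$. Thus
$\alpha(\lambda(i))\neq1$.

For $s\in E$ and a connected reductive subgroup $\bM\geq\bT$, the group
$C_{\bM}(s)^\circ$ is reductive, its roots are the roots of $\bM$ that are trivial
on $s$, and the exponent of $C_{\bM}(s)/C_{\bM}(s)^\circ$ divides the order of $s$
\cite[2.3 and 13.15]{DM}. Applying this to the elements of $E$ one after another,
we find that every element of odd order in $C_{\bG}(E)$ lies in $\bT$.

We may assume that $R$ contains the image of $E$. For $x\in T$, the preimage of
$R\times\langle x\rangle$ in $\bG^F$ is nilpotent, so $x$ has a preimage of odd
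order that centralizes $E$. Hence $T$ lies in the image of the abelian group
$\bT^F$.
\end{proof}

\begin{Lemma}\label{even}
Let $2\notin\tau$, and let a $\tau$-Hall subgroup $T$ of a group $X$ centralize a
Sylow $2$-subgroup of $X$. Then $T$ has abelian projection to each composition
factor of $X$, and $X\in\D_\tau$.
\end{Lemma}

\begin{proof}
The projection of $T$ to a composition factor centralizes a Sylow $2$-subgroup of
that factor, so it is abelian by Lemma~\ref{cent}. For the second assertion use
induction on $|X|$, and let $M$ be a minimal normal subgroup of $X\neq1$. As $M$
is a direct product of composition factors, it has an abelian $\tau$-Hall
subgroup. By induction $X/M\in\D_\tau$, and $TM/M$ is solvable because its order
is odd. Now Lemma~\ref{hall} applies.
\end{proof}

\section{Proof of the main theorem}

The factors $H_\sigma$ and $H_\tau$ are Hall subgroups of $G$ for $\sigma$ and
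$\tau$. Any $\sigma$-subgroup of $H$ lies in $H_\sigma$, and any $\tau$-subgroup
of $H$ lies in $H_\tau$. Therefore $G\in\D_\pi$ implies
$G\in\D_\sigma\cap\D_\tau$.

From now on let $G\in\D_\sigma\cap\D_\tau$. By symmetry we may assume that
$2\notin\tau$. Since $[H_\sigma,H_\tau]=1$, we have:
\begin{itemize}
\item[$(*)$] every $\sigma$-subgroup of $G$ centralizes a $\tau$-Hall subgroup of
$G$, and every $\tau$-subgroup of $G$ centralizes a $\sigma$-Hall subgroup of $G$.
\end{itemize}

\medskip\noindent
{\bf Step 1.} {\em If $A$ is a $\sigma$-subgroup of $G$, then $C_G(A)\in\D_\tau$.}

\smallskip
Suppose that $2\in\sigma$, and let $R$ be a Sylow $2$-subgroup of $C_G(A)$. By
$(*)$, the $\sigma$-group $AR$ centralizes a $\tau$-Hall subgroup $T$ of $G$.
Then $T\leq C_G(A)$ and $[T,R]=1$, so $C_G(A)\in\D_\tau$ by Lemma~\ref{even}.

Suppose that $2\notin\sigma$, so that $A$ is solvable. We use induction on $|A|$;
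the case $A=1$ is the hypothesis $G\in\D_\tau$. By Lemma~\ref{gross}, it is enough
to place a given $\tau$-subgroup $B$ of $C_G(A)$ in a $\tau$-Hall subgroup of
$C_G(A)$.

Take $A_0\trianglelefteq A$ of prime index $p$. Put $N=N_G(A_0)$ and let $P$ be a
Sylow $p$-subgroup of $N$. By $(*)$, the $\sigma$-group $A_0P$ centralizes a
$\tau$-Hall subgroup $T$ of $G$. Both $B$ and $T$ lie in $C_G(A_0)$, which belongs
to $\D_\tau$ by induction. After conjugating $P$ and $T$ by a suitable element of
$C_G(A_0)$, we may therefore assume that $B\leq T$.

Now $P$ centralizes $B$, so it is a Sylow $p$-subgroup of $C_N(B)$. Since
$A\leq C_N(B)$, there is $x\in C_N(B)$ such that $P^x$ contains a Sylow
$p$-subgroup of $A$. Then $A\leq A_0P^x=(A_0P)^x$, and hence
$$B=B^x\leq T^x\leq C_G(A),$$
as required.

\medskip\noindent
{\bf Step 2.} {\em Every $\pi$-subgroup $K$ of $G$ is the direct product of a
$\sigma$-group and a $\tau$-group.}

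\smallskip
Let $K\neq1$. We first show that $K$ has a nontrivial quotient which is a
$\sigma$-group or a $\tau$-group. If $2\notin\sigma$, then $K$ has odd order and
so has a quotient of prime order.

Let $2\in\sigma$. In a composition series of $G$, let $U$ be the smallest term
containing $K$ and let $V$ be the term just below it. Bars will denote
projections to $L=U/V$. Then $\overline K$ is a nontrivial quotient of $K$. If it
is not a $\sigma$-group, it has a Sylow $p$-subgroup $Q\neq1$ with $p\in\tau$. By
Lemma~\ref{even}, the group $\overline{H_\tau}$ is abelian, so it is central in
the $\pi$-Hall subgroup $\overline{H_\sigma}\times\overline{H_\tau}$ of $L$. By
Sylow's theorem, $\overline{H_\tau}$ contains an $L$-conjugate of $Q$. Thus
$N_L(Q)/C_L(Q)$ is a $\pi'$-group, and
$N_{\overline K}(Q)=C_{\overline K}(Q)$. Burnside's theorem shows that
$\overline K$, and hence $K$, maps onto the $\tau$-group $Q$.

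We now use induction on $|K|$. Let $K/M$ be a quotient as above. The rest of the
argument uses only $(*)$, which is symmetric, so we may suppose that $K/M$ is a
$\tau$-group. By induction $M$ has a normal $\sigma$-Hall subgroup $A$. It is
characteristic in $M$, and so it is a normal $\sigma$-Hall subgroup of $K$. By the
Schur--Zassenhaus theorem, $K=AB$ for a $\tau$-subgroup $B$. By $(*)$, the group
$N_G(A)/C_G(A)$ is a $\tau'$-group. Hence $B$ centralizes $A$, and $K=A\times B$.

\medskip\noindent
{\bf Step 3.} {\em $G\in\D_\pi$.}

\smallskip
Let $K$ be a $\pi$-subgroup, and write $K=A\times B$ as in Step~2. Since
$G\in\D_\sigma$, we may replace $K$ by a conjugate and assume that
$A\leq H_\sigma$. Then $C_G(A)$ contains both $B$ and $H_\tau$. By Step~1,
$B^c\leq H_\tau$ for some $c\in C_G(A)$. Consequently
$$K^c=A\times B^c\leq H_\sigma\times H_\tau=H,$$
and Theorem~\ref{main} is proved.\qed

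\medskip
When $2\in\sigma$, Lemma~\ref{even} applies to $G$ itself and gives
$G\in\D_\tau$. So in this case one hypothesis of Wielandt's conjecture can be
dropped.

\begin{Cor}
Let $G$, $\pi$, $\sigma$ and $\tau$ be as in Theorem~{\rm\ref{main}}, with
$2\in\sigma$. Then $G\in\D_\pi$ if and only if $G\in\D_\sigma$.
\end{Cor}

\end{document}
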